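\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ubdim}{\overline{\dim}_B}
\newcommand{\lbdim}{\underline{\dim}_B}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\girth}{girth}

\title[Maximal operators for polytope skeletons]{Maximal operators for polytope skeletons:\\ regular polygons do not approach the circle}
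\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A80, 42B25; Secondary: 11B30, 20F06}
\keywords{averages over skeletons, maximal functions, regular polygons, small cancellation}

\begin{document}

\begin{abstract}
We study discretized maximal operators that average over the faces of a dilated polytope, and the size of sets that contain a dilated skeleton around every point. We show that there is an absolute constant $c>0$ such that, for every $m\ge3$, some compact set of box dimension at most $2-c\,\varphi(m)/m$ contains the boundary of a regular $m$-gon of fixed orientation centered at every point of the unit square. Thus, along primes or powers of two, regular polygons lose a fixed power of the scale, although they converge to the circle, for which Bourgain's theorem gives no loss. The proof uses the residual finiteness of cubulated hyperbolic groups. We also determine the sharp exponent for the $k$-skeleton of every convex polytope and almost every center of dilation: it is always that of the simplex.
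\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The spherical maximal theorem, due to E.~Stein \cite{Stein} for $n\ge3$ and to J.~Bourgain \cite{Bourgain} for $n=2$, says that the maximal average over concentric spheres is bounded on $L^p(\R^n)$ when $p>n/(n-1)$. It implies that a set containing a sphere around each point of the unit cube has positive Lebesgue measure. In the plane, J.~Marstrand \cite{Marstrand} obtained this consequence independently.

Cubes behave differently. T.~Keleti, D.~Nagy and P.~Shmerkin \cite{KNS} showed that a set containing the boundary of an axis-parallel square around each point of $[0,1]^2$ can have box dimension $7/4$, and no less. R.~Thornton \cite{Thornton} found the value $n-\frac{n-k}{2n}$ for $k$-skeletons of $n$-cubes. A.~Olivo and P.~Shmerkin \cite{OS} then proved that the corresponding maximal operator at scale $\delta$ has $L^p$ norm $\delta^{\frac{k-n}{2np}+o(1)}$.

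It is natural to ask what lies between the cube and the sphere. Hausdorff dimension does not distinguish one polytope from another in this problem \cite{CCHK}, but box dimension does. C.~Cowen-Breen, E.~Karangozishvili, N.~Varadarajan and T.~Wang \cite{CKVW} proved that, for the boundary of a convex polytope with $m$ facets, the smallest possible box dimension lies between $n-\frac1{n+1}$ and $n-\frac1m$, and that simplices attain the first value. They observed that one might expect it to tend to $n$ when the polytopes converge to the sphere. For some specially chosen sequences of polytopes, they showed that this would follow from the arithmetic Kakeya conjecture of Katz and Tao (see \cite{KT,GR}).

In this paper we prove that this expectation is false for the most basic sequence, the regular polygons dilated about their centers. We also show that the value $n-\frac1{n+1}$, rather than being special to simplices, is attained by every convex polytope for almost every center. We prove the corresponding sharp maximal estimates for skeletons of all dimensions.

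\subsection{Definitions and notation}

Throughout, $P\subset\R^n$ is a convex polytope with nonempty interior, and $0\le k<n$. The origin is regarded as the center of $P$, so dilating about another point $o$ amounts to replacing $P$ by $P-o$. We write $P^{(k)}$ for the union of the $k$-dimensional faces of $P$, and call $x+rP^{(k)}$, $r>0$, a \emph{$k$-skeleton around $x$}. We set
\[
g_k(P)=\inf\big\{\ubdim B:\ B\text{ contains a $k$-skeleton around every }x\in[0,1]^n\big\},
\]
where $B$ ranges over bounded sets and $\ubdim$ is upper box dimension. This number is unchanged by invertible linear maps.

For a face $F$ of $P$, let $W_F$ be the linear subspace parallel to $F$. Define a linear map $\pi_F:\R^n\times\R\to W_F^\perp$ by letting $\pi_F(x,r)$ be the orthogonal projection of $x+rp$ to $W_F^\perp$, for any $p\in F$. Then
\begin{equation}\label{eq:plane}
x+rF\subset\pi_F(x,r)+W_F .
\end{equation}

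Distances are taken in the supremum norm, $E_\delta$ is the open $\delta$-neighborhood of $E$, and a \emph{$\delta$-cube} is a half-open cube of the grid $\delta\Z^n$. We use $|E|$ for cardinality and $\mathcal L$ for Lebesgue measure. The letter $C$ denotes positive constants that may change from line to line.

For $m\ge3$ let $\theta_j=2\pi j/m$, and let
\[
P_m=\{y\in\R^2:\ y_1\cos\theta_j+y_2\sin\theta_j\le1\text{ for all }j\}
\]
be the regular $m$-gon. Euler's function is denoted by $\varphi$.

\subsection{The $k$-skeleton maximal function of a polytope}

The following operator was defined for cubes in \cite{OS}, after a suggestion in \cite{KNS}. The minimum over faces prevents a single face from dominating.

\begin{defn}
For $0<\delta<1$ and $f\in L^1_{\rm loc}(\R^n)$, let
\[
M^{P,k}_\delta f(x)=\sup_{1\le r\le2}\ \min_F\ \frac1{\mathcal L((x+rF)_\delta)}\int_{(x+rF)_\delta}|f(y)|\,dy,
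\]
where $F$ ranges over the $k$-faces of $P$.
\end{defn}

Our main result concerns regular polygons.

\begin{thm}\label{thm:regular}
There is an absolute constant $c>0$ with the following property. Let $m\ge3$ and $\gamma_m=c\,\varphi(m)/m$. Then some compact set $B$ with $\ubdim B\le2-\gamma_m$ contains the boundary of $x+r(x)P_m$, with $r(x)\in[1,2]$, for every $x\in[0,1]^2$. Moreover,
\[
\norm{M^{P_m,1}_\delta}_{L^p\to L^p}\ge C_m^{-1}\,\delta^{-\gamma_m/p}
\]
for all $1\le p<\infty$ and $\delta\in(0,1)$.
\end{thm}

In particular $g_1(P_m)\le2-c/2$ whenever $m$ is a prime power, so $g_1(P_m)$ does not tend to $2$. For every large $m$ the deficit $\gamma_m$ is at least a constant multiple of $1/\log\log m$, compared with the deficit $1/m$ obtained in \cite{CKVW}. The constant $c$ is extremely small, and we have not tried to optimize it.

Our second result gives the exact exponent for a typical center. Let $\F_P$ be the field generated by the coordinates of the vertices of $P$. We call $o\in\R^n$ \emph{generic for $P$} if $1,o_1,\dots,o_n$ are linearly independent over $\F_P$. This excludes only countably many hyperplanes.

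\begin{thm}\label{thm:generic}
For every $P$, every $0\le k<n$ and every $1\le p<\infty$,
\[
\norm{M^{P,k}_\delta}_{L^p\to L^p}\le C_P\,\delta^{\frac{k-n}{(n+1)p}}\qquad(0<\delta<1).
\]
If $o$ is generic for $P$, then for every $\eps>0$,
\[
\norm{M^{P-o,k}_\delta}_{L^p\to L^p}\ge C_{P,o,\eps}^{-1}\,\delta^{\frac{k-n}{(n+1)p}+\eps}\qquad(0<\delta<1),
\]
and $g_k(P-o)=n-\frac{n-k}{n+1}$.
\end{thm}

For example, the dimension $7/4$ for the square $[-1,1]^2$ drops to $5/3$ if we dilate about a point $o$ with $1,o_1,o_2$ rationally independent. Theorem \ref{thm:generic} says nothing about $P_m$, whose center is not generic. In Section \ref{sec:ext} we also show that $g_0(P_m)=3/2$ for every even $m\ge4$.

Both lower bounds for the operators come from a proposition that turns a finite configuration into a compact set. For Theorem \ref{thm:regular} the configuration is linear. With $\zeta=e^{2\pi i/m}$, we need two operators $A_+,A_-$ on a $\Q(\zeta)$-vector space such that, for every $j$, the ranges of $\zeta^j-A_+$ and $\zeta^{-j}-A_-$ together miss a fixed proportion of the space. Operators that are linear over $\Q(\zeta)$ cannot miss more than the proportion $1/m$ for all $j$, since eigenspaces are independent. We take them to be linear only over $\Q$. Multiplication by $\zeta$ is a permutation of a basis up to an error of small rank, and this reduces the problem to the construction of three permutations. We obtain them from a finite quotient of a small cancellation group. The use of graphical small cancellation to impose such finite configurations goes back to Rips and Segev \cite{RS}. The finite quotient comes from a theorem of Osajda \cite{Osajda}, which rests on work of Wise \cite{Wise} and Agol \cite{Agol}. This is the only deep result that the proof uses.

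The upper bound in Theorem \ref{thm:generic} follows the face-selection scheme of \cite{OS}, with an entropy inequality for general polytopes in place of Thornton's lemma. The lower bound uses boxes spanned by monomials, a device familiar from interference alignment \cite{MGMK}. That the arithmetic of the coefficients governs estimates of this kind was seen for projections of the plane by Christ \cite{Christ} and Tao \cite{Tao}.

\section{Proof of Theorem \ref{thm:regular}}

\subsection{From finite configurations to lower bounds}

We begin with a statement that applies to all polytopes.

\begin{prop}\label{prop:transfer}
Let $(\xi,\rho)$ be a random vector in $\R^n\times\R$ with finitely many values, and let $a\ge1$ and $b>1$. Suppose that
\begin{enumerate}
\item[(i)] $\pi_F(\xi,\rho)$ takes at most $a$ values, for every $k$-face $F$ of $P$;
\item[(ii)] $\PP(\xi\in U)\le b^{-j}$ for every affine subspace $U\subset\R^n$ of codimension $j$, $1\le j\le n$.
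\end{enumerate}
Let $s>k+\log a/\log b$. Then some compact set $B$ with $\ubdim B<s$ contains $x+r(x)P^{(k)}$, with $r(x)\in[1,2]$, for every $x\in[0,1]^n$. Moreover, there is $C$ such that
\[
\norm{M^{P,k}_\delta}_{L^p\to L^p}\ge C^{-1}\delta^{(s-n)/p}\qquad(1\le p<\infty,\ 0<\delta<1).
\]
\end{prop}

\begin{proof}
Let $t$ be a large integer and $\eta=b^{-t}$. Constants in this proof do not depend on $t$ until $t$ is fixed.

\emph{Step 1: spreading out the centers.} Let $(\xi_i,\rho_i)$ and $(\xi_i',\rho_i')$, $1\le i\le t$, be independent copies of $(\xi,\rho)$, and put $\Delta_i=\xi_i-\xi_i'$. By (ii), $\Delta_i$ lies in a given $j$-dimensional subspace with probability at most $b^{-(n-j)}$. If $\Delta_1,\dots,\Delta_t$ have rank $j$, then $j$ of them span a space containing the others. Hence, for $0\le j\le n$, rank $j$ has probability at most
\[
t^j\,b^{-(n-j)(t-j)}\le Ct^n\eta^{n-j}.
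\]

Let $u$ be uniform in $[0,1]^t$ and independent of everything else. Given $\Delta_1,\dots,\Delta_t$ of rank $j$, the event $\norm{\sum_iu_i\Delta_i}\le\eta$ has probability at most $C\eta^j$. To see this, freeze all the $u_i$ except $j$ of them that multiply independent vectors. The constant is uniform because the $\Delta_i$ range over a fixed finite set. Summing over $j$, we find that for some value of $u$, which we now fix,
\[
\PP\Big(\Big\lVert\sum_iu_i\xi_i-\sum_iu_i\xi_i'\Big\rVert\le\eta\Big)\le Ct^n\eta^n .
\]
By Cauchy--Schwarz, the values of $\sum_iu_i\xi_i$ meet at least $C^{-1}t^{-n}\eta^{-n}$ of the $\eta$-cubes. Let $E\subset\eta\Z^n\cap[-Ct,Ct]^n$ be the set of lower corners of these cubes. Let $Z_0$ be the set of values of $\sum_iu_i(\xi_i,\rho_i)$. By (i) and linearity, $|\pi_F(Z_0)|\le a^t$ for every $k$-face $F$.

\emph{Step 2: covering a cube.} Choose $v$ uniformly in $\eta\Z^n\cap[-Ct-1,Ct+1]^n$. Each of the at most $C\eta^{-n}$ points of $\eta\Z^n\cap[-1,1]^n$ lies in $E+v$ with probability at least $C^{-1}t^{-2n}$. By a union bound, some family of at most $Ct^{2n+1}$ translates $E+v$ covers all these points. Let $Z$ be the union of the corresponding sets $Z_0+(v,0)$. Then $|\pi_F(Z)|\le Ct^{2n+1}a^t$, and every $x\in[-1,1]^n$ is within $\lambda:=2\eta$ of the $\R^n$-coordinate of a point of $Z$.

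Iterating the last property, we see that the compact set
\[
K=\Big\{\sum_{i\ge0}\lambda^iz_i:\ z_i\in Z\Big\}\subset\R^n\times\R
\]
projects onto a set containing $[-1,1]^n$. We fix $t$ so large that $\lambda<1$ and
\[
\ubdim\pi_F(K)\le\frac{\log|\pi_F(Z)|}{\log(1/\lambda)}\le\frac{\log(Ct^{2n+1}a^t)}{\log(b^t/2)}<s-k
\]
for every $k$-face $F$.

\emph{Step 3: the set and the operator.} Shrink $K$ until its last coordinate lies in $[-\frac12,\frac12]$. Then take a finite union $K'\subset\R^n\times[1,2]$ of translates of this set whose projection contains $[0,1]^n$. The set
\[
B=\bigcup_{(x,r)\in K'}\big(x+rP^{(k)}\big)
\]
is compact, and $\ubdim B<s$ by \eqref{eq:plane}. Finally, $f=\1_{B_\delta}$ satisfies $M^{P,k}_\delta f=1$ on $[0,1]^n$ and $\norm f_p^p\le C\delta^{n-s}$.
\end{proof}

To verify (i) we shall use the following observation. If $\Lambda$ is a $\Q$-linear map of rank $\nu$ on $\Q^D$, then
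\begin{equation}\label{eq:box}
\big|\Lambda(\{0,\dots,L-1\}^D)\big|\le C_\Lambda L^\nu\qquad(L\ge1).
\end{equation}
Indeed, $\Lambda(\Z^D)$ is free abelian of rank $\nu$, and in a fixed basis of this group the points in question have coordinates $O(L)$.

\subsection{Permutations with small orbits}

The heart of the proof is the next proposition. Its point is that $h$ does not depend on $d$.

\begin{prop}\label{prop:perm}
There is an absolute constant $h$ such that, for every integer $d\ge1$, there are a nonempty finite set $\Omega$ and permutations $T,\alpha,\beta$ of $\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] Every cycle of $T$ has length at least $d$.
\item[(b)] For $0\le j<d$, every orbit of the group $\langle T^j\alpha,\,T^{-j}\beta\rangle$ has at most $h$ elements.
\end{enumerate}
\end{prop}

We need some terminology. A \emph{labelling} of a graph by a finite alphabet $\mathcal A$ assigns an element of $\mathcal A\cup\mathcal A^{-1}$ to each oriented edge, opposite orientations receiving inverse labels. It is \emph{reduced} if the edges leaving any one vertex have distinct labels. Paths are assumed not to backtrack, and the girth of a graph is the length of its shortest cycle. For a finite connected graph $\Theta$, let $\widehat\Theta$ be its \emph{$\Z/2$-homology cover}, which corresponds to the kernel of $\pi_1(\Theta)\to H_1(\Theta;\Z/2)$. A labelling of $\Theta$ lifts to $\widehat\Theta$.

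\begin{thm}[{\cite[Lemmas 2.1, 2.3 and \S3.1]{Osajda}}]\label{thm:RF}
Let $\Theta_1,\dots,\Theta_d$ be finite connected simplicial graphs without separating edges, with reduced labellings by a finite alphabet $\mathcal A$. Suppose that, for each $j$, no path in $\Theta_j$ of length at least $\girth(\Theta_j)/24$ has the same label as another path in $\Theta_1\sqcup\dots\sqcup\Theta_d$. Let $\Gamma$ be the group with generators $\mathcal A$ whose relators are the labels of the closed paths in $\widehat\Theta_1,\dots,\widehat\Theta_d$. Then each $\widehat\Theta_j$ embeds as a labelled graph in the Cayley graph of $\Gamma$, and $\Gamma$ is residually finite.
\end{thm}

The hypothesis is a form of the graphical $C'(1/24)$ condition. Under it, $\Gamma$ is hyperbolic and acts geometrically on a CAT(0) cube complex, and residual finiteness follows from \cite{Agol,Wise}.

\begin{proof}[Proof of Proposition \ref{prop:perm}]
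Since free groups are residually finite, there is a finite group $H$ with generators $\sigma,\tau$ in which no nonempty reduced word of length less than $100$ is trivial. Let $\Theta$ be its Cayley graph, with edges from $v$ to $v\sigma$ and from $v$ to $v\tau$. It is connected and simplicial, and has girth at least $100$. It has no separating edge, because all its degrees are even. Let $h$ be the number of vertices of $\widehat\Theta$. These choices are independent of $d$.

\emph{The labelled graphs.} Take $\mathcal A=\{X\}\cup\{a_v,b_v:v\in H\}$. For $1\le j\le d$, form $\Theta_j$ from $\Theta$ by replacing
\begin{itemize}
\item the edge from $v$ to $v\sigma$ by a path labelled $a_vX^j$;
\item the edge from $v$ to $v\tau$ by a path labelled $b_vX^{-j}$.
\end{itemize}
Then $\Theta_j$ is a subdivision of $\Theta$, and $\girth(\Theta_j)\ge100(j+1)$. The edges leaving an original vertex $v$ have labels $a_v,b_v,X,X^{-1}$, and the labelling is clearly reduced at the other vertices.

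Call the letters $a_v^{\pm1},b_v^{\pm1}$, and the edges carrying them, \emph{marked}. The marked edges of $\Theta_j$ form disjoint paths of length $2$. The other edges form disjoint segments of length $2j$, one centered at each $v\in H$. Number the vertices of the segment through $v$ by $-j,\dots,j$ in the direction of $X$. The marked edges that touch it are as follows:
\begin{equation}\label{eq:positions}
a_{v\sigma^{-1}}\text{ ends at }-j,\qquad a_v\text{ and }b_v\text{ start at }0,\qquad b_{v\tau^{-1}}\text{ ends at }j .
\end{equation}

\emph{Small cancellation.} Consider a path in $\Theta_j$ of length at least $\girth(\Theta_j)/24$. This length exceeds $4j+2$. Runs of unmarked edges have length at most $2j$, and runs of marked edges have length at most $2$. Hence the label of the path contains a subword $wX^\ell w'$ with $w,w'$ marked and $\ell\ne0$. By \eqref{eq:positions}, $\ell=(e'-e)j$, where $e,e'\in\{-1,0,1\}$ are determined by the letters $w,w'$ alone. So the label determines $j$. Each marked letter labels just one oriented edge of $\Theta_j$, and the labelling is reduced. Therefore the label determines the path, and Theorem \ref{thm:RF} applies.

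Let $\Gamma$ be the resulting group. The graph $\widehat\Theta_d$ contains a simple path labelled $X^d$ and embeds in the Cayley graph of $\Gamma$. Thus $X^i\ne1$ in $\Gamma$ for $1\le i\le d$. By residual finiteness, $\Gamma$ has a finite quotient $\bar\Gamma$ in which $X$ has order greater than $d$.

\emph{The permutations.} On $\Omega=H\times\bar\Gamma$ define
\[
T(v,g)=(v,gX),\qquad\alpha_0(v,g)=(v\sigma,ga_v),\qquad\beta_0(v,g)=(v\tau,gb_v).
\]
These are permutations, and (a) holds. For $1\le j\le d$ we have
\[
T^j\alpha_0(v,g)=(v\sigma,\,ga_vX^j),\qquad T^{-j}\beta_0(v,g)=(v\tau,\,gb_vX^{-j}).
\]
Join each point of $\Omega$ to its images under these two maps. The resulting graph is a covering of $\Theta$, in which a loop of $\Theta$ lifts to closed loops exactly when its label in $\Theta_j$ is trivial in $\bar\Gamma$. Since $\widehat\Theta_j$ is the subdivision of $\widehat\Theta$ corresponding to $\Theta_j$, this happens for every loop that lifts to a closed loop in $\widehat\Theta$. So every component is covered by $\widehat\Theta$, and has at most $h$ vertices. The components are the orbits of $\langle T^j\alpha_0,T^{-j}\beta_0\rangle$. Hence (b) holds with $\alpha=T\alpha_0$ and $\beta=T^{-1}\beta_0$.
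\end{proof}

\subsection{A linear construction over cyclotomic fields}

We now replace $T$ by multiplication by $\zeta=e^{2\pi i/m}$. In this subsection all dimensions and ranks are taken over $\Q$.

\begin{prop}\label{prop:linear}
Let $m\ge3$ and $\kappa=\varphi(m)/(32h^2m)$. There are a nonzero finite-dimensional $\Q(\zeta)$-vector space $V$ and $\Q$-linear maps $A_+,A_-:V\to V$ such that, for every $j\in\Z$,
\[
\dim\big((\zeta^j-A_+)V+(\zeta^{-j}-A_-)V\big)\le(1-\kappa)\dim V .
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:perm} with $d=\varphi(m)$. Replacing $\Omega$ by $d$ disjoint copies of itself, we may assume that $N=|\Omega|$ is divisible by $d$. Let $V_0=\Q^\Omega$, and regard $T,\alpha,\beta$ as linear maps permuting its basis.

For $0\le j<d$, we have
\[
(T^j-\alpha^{-1})V_0+(T^{-j}-\beta^{-1})V_0=(T^j\alpha-1)V_0+(T^{-j}\beta-1)V_0 .
\]
The right-hand side consists of the vectors whose coordinates sum to zero on each orbit of $\langle T^j\alpha,T^{-j}\beta\rangle$. By (b), its codimension is at least $N/h$.

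List the basis as $e_1,\dots,e_N$, running through the cycles of $T$ one after another. By (a), $Te_i=e_{i+1}$ for all but at most $N/d$ indices. Cut the list into $N/d$ consecutive blocks of length $d$, and identify each block with the basis $1,\zeta,\dots,\zeta^{d-1}$ of $\Q(\zeta)$. This makes $V_0$ a $\Q(\zeta)$-vector space in which $\zeta e_i=e_{i+1}$ for all but $N/d$ indices. Hence $\rank(\zeta-T)\le2N/d$. Telescoping, and using that both maps are invertible, we get
\[
\rank(\zeta^{\pm j}-T^{\pm j})\le2jN/d\qquad(j\ge0).
\]
Put $J=\lceil d/(8h)\rceil\le d$. For $0\le j<J$ we have $j<d/(8h)$, and so
\begin{equation}\label{eq:arc}
\operatorname{codim}\big((\zeta^j-\alpha^{-1})V_0+(\zeta^{-j}-\beta^{-1})V_0\big)\ge\frac Nh-\frac{4jN}d\ge\frac N{2h}.
\end{equation}

This takes care of $J$ consecutive values of $j$. To reach all of them, let $V$ be the direct sum of $R=\lceil m/J\rceil\le16hm/d$ copies of $V_0$. On the copy with index $l$, $0\le l<R$, set
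\[
A_+=\alpha^{-1}\zeta^{lJ},\qquad A_-=\beta^{-1}\zeta^{-lJ}.
\]
Every $j$ is congruent modulo $m$ to some $lJ+j'$ with $0\le l<R$ and $0\le j'<J$. On the $l$th copy we then have
\[
\zeta^j-A_+=(\zeta^{j'}-\alpha^{-1})\zeta^{lJ},\qquad\zeta^{-j}-A_-=(\zeta^{-j'}-\beta^{-1})\zeta^{-lJ}.
\]
The factors on the right do not change the ranges. By \eqref{eq:arc}, the codimension in $V$ is at least $N/(2h)=\dim V/(2hR)\ge\kappa\dim V$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Take $V,A_\pm$ from Proposition \ref{prop:linear}. The field $\Q(\zeta,i)$ has degree $1$ or $2$ over $\Q(\zeta)$. After replacing $V$ by $V\oplus V$ and $A_\pm$ by $A_\pm\oplus A_\pm$, we may therefore extend the $\Q(\zeta)$-structure on $V$ to a $\Q(\zeta,i)$-structure. The real field $\F=\Q(\zeta,i)\cap\R$ contains all the numbers $\cos\theta_j$ and $\sin\theta_j$. Since $\R$ has infinite dimension over $\F$, there is an injective $\F$-linear map $\iota:V\to\R$.

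Let $D=\dim_\Q V$, and fix a $\Q$-basis of $V$. Let $v_1,v_2$ be independent and uniformly distributed among the $L^D$ vectors with coordinates in $\{0,\dots,L-1\}$, where $L\ge2$. Put
\[
z=\frac{v_1-iv_2}2,\qquad w=\frac{v_1+iv_2}2,\qquad\xi=(\iota v_1,\iota v_2),\qquad\rho=-\iota(A_+z+A_-w).
\]
In $V$ we have $\zeta^jz+\zeta^{-j}w=(\cos\theta_j)v_1+(\sin\theta_j)v_2$. Consequently
\[
\xi_1\cos\theta_j+\xi_2\sin\theta_j+\rho=\iota\big((\zeta^j-A_+)z+(\zeta^{-j}-A_-)w\big).
\]
The left-hand side determines $\pi_F(\xi,\rho)$ for the $j$th side $F$ of $P_m$. The right-hand side is a $\Q$-linear function of $(v_1,v_2)$ of rank at most $(1-\kappa)D$. By \eqref{eq:box}, condition (i) of Proposition \ref{prop:transfer} holds with $a=CL^{(1-\kappa)D}$, where $C$ is independent of $L$. The two coordinates of $\xi$ are independent and uniform on sets of size $L^D$, so condition (ii) holds with $b=L^D$.

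For large $L$ we have $1+\log a/\log b<2-\kappa/2$. Proposition \ref{prop:transfer} with $s=2-\kappa/2$ now gives the theorem, with $c=1/(64h^2)$.
\end{proof}

\begin{rmk}
For even $m$, two pairs of opposite sides of $P_m$ lie on the sides of a parallelogram centered at the origin. By \cite{OS} and a linear change of variables, the norm in Theorem \ref{thm:regular} is then at most $C_m\delta^{-1/(4p)}$. We do not know the exact exponent for $m\ge5$, nor whether the factor $\varphi(m)/m$ can be removed.
\end{rmk}

\section{Proof of Theorem \ref{thm:generic}}

\subsection{The lower bound}

\begin{prop}\label{prop:generic}
Let $o$ be generic for $P$, and let $s>n-\frac{n-k}{n+1}$. Then the conclusions of Proposition \ref{prop:transfer} hold for the polytope $P-o$.
\end{prop}

\begin{proof}
Write $\F=\F_P$. For a $k$-face $F$ of $P$ with a vertex $p$, the point $\pi_{F-o}(y+\rho o,\rho)$ is the orthogonal projection of $y+\rho p$ to $W_F^\perp$. This space has a basis in $\F^n$. So the point is determined by $n-k$ linear forms in $(y,\rho)$ with coefficients in $\F$. Let $\Sigma$ be the finite set of coefficients that occur, as $F$ varies.

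Let $R_D\subset\F$ be the $\Q$-span of the monomials of degree at most $D$ in the elements of $\Sigma$, and let $N_D=\dim_\Q R_D$. Since $1\le N_D\le(D+1)^{|\Sigma|}$, for any $\eps>0$ there is $D$ with $N_{D+1}\le(1+\eps)N_D$. Let $A\subset R_D$ consist of the elements whose coordinates in a fixed basis lie in $\{0,\dots,L-1\}$, where $L\ge2$. Choose $(y,\rho)$ uniformly in $A^{n+1}$, and put $\xi=y+\rho o$.

Each of the linear forms above maps $R_D^{n+1}$ into $R_{D+1}$. By \eqref{eq:box}, condition (i) of Proposition \ref{prop:transfer} holds with
\[
a=C|A|^{(1+\eps)(n-k)},
\]
where $C$ is independent of $L$.

To check (ii), let $U\subset\R^n$ be an affine subspace of codimension $j\ge1$, and let $U_0$ be its direction. The real subspace
\[
\widetilde U=\{(y,\rho)\in\R^{n+1}:\ y+\rho o\in U_0\}
\]
has dimension $n+1-j$ and contains $(-o,1)$. If it were spanned by vectors of $\F^{n+1}$, it would lie in a hyperplane defined over $\F$. This would give a nontrivial $\F$-linear relation among $1,o_1,\dots,o_n$, contrary to genericity. Vectors of $\F^{n+1}$ that are independent over $\F$ are independent over $\R$, and hence
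\[
\dim_\F(\widetilde U\cap\F^{n+1})\le n-j .
\]
The points of $A^{n+1}$ for which $\xi\in U$ lie in one coset of this $\F$-subspace, so there are at most $|A|^{n-j}$ of them. Thus $\PP(\xi\in U)\le|A|^{-(j+1)}\le b^{-j}$, with $b=|A|^{(n+1)/n}$.

As $L\to\infty$, the quantity $k+\log a/\log b$ tends to $k+(1+\eps)\frac{n(n-k)}{n+1}$. This is less than $s$ when $\eps$ is small.
\end{proof}

\subsection{Discretization and choice of faces}

In this subsection constants depend only on $P$. We call a finite set $Z\subset\R^n\times\R$ \emph{$\delta$-admissible} if the $\R^n$-coordinates of its points lie in distinct $\delta$-cubes.

\begin{lemma}\label{lem:entropy}
If $Z$ is nonempty and $\delta$-admissible, then there is a $k$-face $F$ such that $\pi_F(Z)$ meets at least $C^{-1}|Z|^{\frac{n-k}{n+1}}$ of the $\delta$-cubes.
\end{lemma}

\begin{proof}
Let $z$ be uniform on $Z$, and let $\mathrm H$ denote Shannon entropy. For a face $G$, let $Y_G$ be the $\delta$-cube containing $\pi_G(z)$, and put
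\[
R(G)=\mathrm H(z\mid Y_G)=\log|Z|-\mathrm H(Y_G).
\]
Since $\pi_P=0$, we have $R(P)=\log|Z|$.

Suppose that $G$ has dimension $j\ge1$. The kernel of $\pi_G$ is the $(j+1)$-dimensional span of the pointed cone generated by $\{(-p,1):p\in G\}$. As $G'$ ranges over the facets of $G$, the kernels of the maps $\pi_{G'}$ are the hyperplanes spanned by the facets of this cone. Their intersection is $\{0\}$. We can therefore choose $j+1$ facets $G_0,\dots,G_j$ of $G$ whose kernels already meet only in $0$.

The cubes $Y_{G_0},\dots,Y_{G_j}$ confine $z$ to a set of diameter $C\delta$, and hence to boundedly many points of $Z$. Moreover, each $Y_{G_i}$ leaves boundedly many possibilities for $Y_G$, because $\pi_G$ is a linear function of $\pi_{G_i}$. It follows that
\[
R(G)\le\sum_{i=0}^j\mathrm H(Y_{G_i}\mid Y_G)+C\le\sum_{i=0}^j\big(R(G)-R(G_i)\big)+C .
\]
So $R(G_i)\le\frac j{j+1}R(G)+C$ for some $i$. Starting from $G=P$ and descending, we reach a $k$-face $F$ with $R(F)\le\frac{k+1}{n+1}\log|Z|+C$. Thus $\mathrm H(Y_F)\ge\frac{n-k}{n+1}\log|Z|-C$, which gives the lemma.
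\end{proof}

The next step is the greedy selection of \cite{OS}.

\begin{lemma}\label{lem:select}
Let $Z$ be $\delta$-admissible. One can assign a $k$-face $F(z)$ to each $z\in Z$ so that, for every $k$-face $F$ and every $\delta$-cube $q$,
\[
\big|\{z\in Z:\ F(z)=F,\ \pi_F(z)\in q\}\big|\le C|Z|^{\frac{k+1}{n+1}}.
\]
\end{lemma}

\begin{proof}
Let $Z'\neq\emptyset$ be the set of points that have no face yet. By Lemma \ref{lem:entropy} and pigeonholing, there are $F$ and $q$ such that the number of $z\in Z'$ with $\pi_F(z)\in q$ is positive and at most $C|Z'|^{\frac{k+1}{n+1}}$. Assign $F$ to all these points and repeat. No pair $(F,q)$ is used twice.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Write $M=M^{P,k}_\delta$. By Jensen's inequality $(Mf)^p\le M(|f|^p)$, so it is enough to prove the upper bound for $p=1$ and $f\ge0$.

For each $\delta$-cube $q$ that meets $[0,1)^n$, choose $z_q=(x_q,r_q)\in q\times[1,2]$ such that the average of $f$ over $(x_q+r_qF)_\delta$ is at least $\frac12\sup_qMf$ for every $k$-face $F$. These points form a $\delta$-admissible set with at most $C\delta^{-n}$ elements. Select faces by Lemma \ref{lem:select}, and put $S_q=(x_q+r_qF(z_q))_\delta$. Then $\mathcal L(S_q)\ge C^{-1}\delta^{n-k}$ and $S_q\subset[-C,C]^n$.

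If $y\in S_q$ and $F=F(z_q)$, then by \eqref{eq:plane} the projection of $y$ to $W_F^\perp$ is within $C\delta$ of $\pi_F(z_q)$. Lemma \ref{lem:select} therefore gives $\sum_q\1_{S_q}\le C\delta^{-\frac{n(k+1)}{n+1}}$. Hence
\[
\int_{[0,1)^n}Mf\le C\delta^n\sum_q\delta^{k-n}\int_{S_q}f\le C\delta^{\,k-\frac{n(k+1)}{n+1}}\int_{[-C,C]^n}f=C\delta^{\frac{k-n}{n+1}}\int_{[-C,C]^n}f .
\]
Summing the translates of this inequality over $\Z^n$ proves the upper bound.

Proposition \ref{prop:generic} gives the lower bound for the operator, and also the inequality $g_k(P-o)\le n-\frac{n-k}{n+1}$.

For the reverse inequality, let $P$ be any polytope, and let $B$ contain $x+r(x)P^{(k)}$ for every $x\in[0,1]^n$. For some $r_0>0$, the set $\{x:r(x)\ge r_0\}$ has positive outer measure. It then meets at least $C^{-1}\delta^{-n}$ of the $\delta$-cubes for every $\delta$, where constants may now depend on $B$. Choose one point $(x,r(x))$ for each of these cubes and apply Lemma \ref{lem:entropy}. We obtain a $k$-face $F$ and at least $C^{-1}\delta^{-\frac{n(n-k)}{n+1}}$ translates of $W_F$, pairwise $\delta$-separated, each of which meets $B$ in a set containing a translate of $r_0F$. Covering $B$ thus requires at least $C^{-1}\delta^{-k-\frac{n(n-k)}{n+1}}$ of the $\delta$-cubes. So even the lower box dimension satisfies $\lbdim B\ge n-\frac{n-k}{n+1}$.
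\end{proof}

\section{An extension and an application}\label{sec:ext}

\subsection{Vertices of regular polygons}

For the $0$-skeleton, complex conjugation can replace the permutations of Proposition \ref{prop:perm}, and the result is sharp. The idea is close to the Heisenberg example of Katz, \L aba and Tao \cite{KLT}.

\begin{thm}
We have $g_0(P_m)\le3/2$ for every $m\ge3$, with equality when $m$ is even.
\end{thm}

\begin{proof}
After a rotation and a dilation, the vertices are $(\cos\theta_j,\sin\theta_j)$. Let $V=\Q(\zeta,i)$, $\F=V\cap\R$ and $D=\dim_\Q V$. Choose $\iota,v_1,v_2$ as in the proof of Theorem \ref{thm:regular}, and now put
\[
z=v_1+iv_2,\qquad w=v_1-iv_2,\qquad\xi=(\iota v_1,\iota v_2),\qquad\rho=\iota(\bar z),
\]
where the bar denotes complex conjugation in $V$. The $j$th vertex $\xi+\rho(\cos\theta_j,\sin\theta_j)$ is determined by the pair
\[
\big(z+\zeta^j\bar z,\ w+\zeta^{-j}\bar z\big)\in V\times V .
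\]
The first entry lies on the real line $e^{i\theta_j/2}\R\subset\mathbb C$. This line meets $V$ in a space of dimension at most $1$ over $\F$, that is, at most $D/2$ over $\Q$. The pair is therefore a $\Q$-linear function of $(v_1,v_2)$ of rank at most $3D/2$. Proposition \ref{prop:transfer} applies with $a=CL^{3D/2}$ and $b=L^D$, and letting $L\to\infty$ gives $g_0(P_m)\le3/2$.

If $m$ is even, four of the vertices form a parallelogram centered at the origin. By \cite{KNS}, a set containing the vertices of an axis-parallel square around every point of $[0,1]^2$ has upper box dimension at least $3/2$. A linear change of variables completes the proof.
\end{proof}

\subsection{A geometric corollary}

Theorem \ref{thm:generic} shows that, in every dimension, closeness to the sphere alone gives no improvement over the simplex.

\begin{cor}
For every $n\ge2$ there are convex polytopes $P^1,P^2,\dots$, converging in the Hausdorff metric to the Euclidean unit ball centered at the origin, such that
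\[
g_k(P^l)=n-\frac{n-k}{n+1}\qquad\text{for all }l\ge1\text{ and }0\le k<n .
\]
\end{cor}

\begin{proof}
Take any sequence of polytopes converging to the ball. Translate the $l$th one by $-o^l$, where $o^l$ is generic for it and $\norm{o^l}<1/l$.
\end{proof}

\begin{rmk}
By \cite{CKVW}, the arithmetic Kakeya conjecture implies that $g_{n-1}$ tends to $n$ along some sequence of polytopes. Our results do not contradict that conjecture, which concerns rational slopes. They show that neither typical polytopes nor the full sequence of regular polygons can serve as such a sequence.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{Bourgain} J.~Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

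\bibitem{CCHK} A.~Chang, M.~Cs\"ornyei, K.~H\'era and T.~Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. 328 (2018), 801--821.

\bibitem{Christ} M.~Christ, \emph{On certain elementary trilinear operators}, Math. Res. Lett. 8 (2001), 43--56.

\bibitem{CKVW} C.~Cowen-Breen, E.~Karangozishvili, N.~Varadarajan and T.~Wang, \emph{Pattern problems related to the arithmetic Kakeya conjecture}, arXiv:2011.07056.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. 78 (2019), 135--151.

\bibitem{KLT} N.~H.~Katz, I.~\L aba and T.~Tao, \emph{An improved bound on the Minkowski dimension of Besicovitch sets in $\R^3$}, Ann. of Math. 152 (2000), 383--446.

\bibitem{KT} N.~H.~Katz and T.~Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. 87 (2002), 231--263.

\bibitem{KNS} T.~Keleti, D.~T.~Nagy and P.~Shmerkin, \emph{Squares and their centers}, J. Anal. Math. 134 (2018), 643--669.

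\bibitem{Marstrand} J.~M.~Marstrand, \emph{Packing circles in the plane}, Proc. London Math. Soc. 55 (1987), 37--58.

\bibitem{MGMK} A.~S.~Motahari, S.~Oveis-Gharan, M.-A.~Maddah-Ali and A.~K.~Khandani, \emph{Real interference alignment: exploiting the potential of single antenna systems}, IEEE Trans. Inform. Theory 60 (2014), 4799--4810.

\bibitem{OS} A.~Olivo and P.~Shmerkin, \emph{Maximal operators for cube skeletons}, Ann. Acad. Sci. Fenn. Math. 45 (2020); arXiv:1807.05280.

\bibitem{Osajda} D.~Osajda, \emph{Residually finite non-exact groups}, Geom. Funct. Anal. 28 (2018), 509--517. Numbering as in arXiv:1703.03791.

\bibitem{RS} E.~Rips and Y.~Segev, \emph{Torsion-free group without unique product property}, J. Algebra 108 (1987), 116--126.

\bibitem{Stein} E.~M.~Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\bibitem{Tao} T.~Tao, \emph{Sum-difference exponents for boundedly many slopes, and rational complexity}, preprint, 2025.

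\bibitem{Thornton} R.~Thornton, \emph{Cubes and their centers}, Acta Math. Hungar. 152 (2017); arXiv:1502.02187.

\bibitem{Wise} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
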